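\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gain}{\operatorname{Gain}}

\begin{document}

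\title{Stein's phenomenon for spatial Poisson point processes:\\ uniform domination and exact asymptotic gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine when, and by how much, the empirical estimator of the intensity measure of a Poisson point process can be improved under a Hilbertian loss, with no increase of the risk at any intensity. An improvement exists if and only if the problem has dimension at least three, and we give one in closed form. The same construction applies to Cox processes and to all infinitely divisible natural exponential families of dimension at least three. We then show that the asymptotic gains available under this constraint are exactly those of minimax estimators in a Gaussian white noise model. For kernel and Sobolev losses, the asymptotic gain at a homogeneous process of unknown intensity can be arbitrarily close to 100\%.
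\end{abstract}

\section{Introduction}

The law of a Poisson point process $\bX$ on a window $W\subset\R^d$ is determined by its intensity measure $\lambda$, see e.g. \citet{LP18}. Many quantities of interest are integrals $\lambda(f)=\int f\,\dd\lambda$ of a function $f$ with values in a Hilbert space. Examples are the mean number of points, the mean value parameter of a log-linear model, the cumulative intensity and a kernel-smoothed intensity. The standard estimator is $\bX(f)=\sum_{x\in\bX}f(x)$. It is unbiased, and it is the maximum likelihood estimator both in the log-linear and in the nonparametric model. We call an estimator \emph{safe} if its mean squared error is at most that of $\bX(f)$ for every finite measure $\lambda$. We ask when nontrivial safe estimators exist and how much they can gain.

For a Gaussian mean, such estimators are the minimax ones. Nontrivial ones exist from dimension three on \citep{St56,JS61}, and integration by parts produces many of them \citep{St81}. This theory was carried over to the drift of a Gaussian process by \citet{BW83} and \citet{PR08}.

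On the Poisson space, \citet{PR09} and \citet{CCL16} used Malliavin calculus to estimate the scalar intensity of a homogeneous process, on the line and in $\R^d$ respectively. The latter report gains above 30\%. Since the maximum likelihood estimator of one Poisson mean is admissible \citep{HL51}, such gains must be paid for at other intensities. \citet{MPT17} considered the functional problem, under $L^2$ and Sobolev losses. They obtained Stein estimators for Brownian motion, and left open the construction of an explicit one for Cox processes. \citet{Ko21} proved domination and admissibility results for Bayesian kernel mixture estimators under the Kullback--Leibler loss.

More is known for finitely many independent Poisson counts. Uniform improvements were found by \citet{Pe75} and \citet{CZ75}, and developed by \citet{Hu78}, \citet{Hw82} and \citet{GHT83}. The result closest to ours is \citet[Theorem~1]{SH19}, which treats every positive definite quadratic loss on at least three counts. These works concern step functions $f$, see Section~\ref{sec:comp}. They construct particular improvements and do not describe the gains that are possible.

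We prove two results. First, $\bX(f)$ can be improved by a safe estimator exactly when the values of $f$ span at least three dimensions (Theorem~\ref{thm:dim}). The second and main result is a transfer principle (Theorems~\ref{thm:unknown} and~\ref{thm:known}). At high intensity, the Poisson model is locally approximated by a Gaussian white noise model. We show that the risk function of \emph{every} minimax estimator of that model, with no assumption on its form or smoothness, is asymptotically matched by a safe estimator, and that safe estimators can do no better. Only the size of the gain is asymptotic here. The domination is exact and holds for all finite measures, including those for which no Gaussian approximation is valid.

Section~\ref{sec:back} presents the two models. In Section~\ref{sec:ipp}, we use a discrete integration by parts formula to construct an explicit safe estimator and to identify the critical dimension. Section~\ref{sec:stein} contains the transfer principle, and Section~\ref{sec:ex} evaluates the gain in examples. Three technical lemmas are proved in the appendices.

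\section{Background and notation}\label{sec:back}

\subsection{Some notation}

Throughout, $\cH$ is a separable real Hilbert space. Hilbert norms and inner products are written $|\cdot|$ and $\ip{\cdot}{\cdot}$, and $\jp z=(1+|z|^2)^{1/2}$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. The canonical basis of $\R^m$ is $(e_i)$. We fix a Borel set $W\subset\R^d$ and a measurable function $f:W\to\cH$ with relatively compact range, for instance a continuous function on a compact window.

\subsection{Poisson point processes and safe corrections}

Under $\P_\lambda$, $\bX$ is a Poisson point process on $W$ with finite intensity measure $\lambda$. Points are counted with multiplicity, and $N(B)$ is the number of points in $B$. The mean squared error of $\bX(f)$ is $\lambda(|f|^2)$. Any estimator of $\lambda(f)$ can be written $\bX(f)+\zeta$, where the \emph{correction} $\zeta$ is an $\cH$-valued function of $\bX$. Its mean squared error exceeds that of $\bX(f)$ by
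\[
\Delta(\zeta,\lambda)=\E_\lambda\big[|\zeta|^2+2\ip{\zeta}{\bX(f)-\lambda(f)}\big]\in(-\infty,+\infty],
\]
and we set $\Gain(\zeta,\lambda)=-\Delta(\zeta,\lambda)/\lambda(|f|^2)$. The correction is \emph{safe} if $\Delta(\zeta,\lambda)\le0$ for all finite measures $\lambda$. The estimator $\bX(f)$ is \emph{admissible} in a set $\mathcal M$ of measures if no correction satisfies $\Delta(\zeta,\cdot)\le0$ on $\mathcal M$ with strict inequality somewhere.

\subsection{The Gaussian model}

Let $\nu$ be a probability measure on $W$ and let $\xi$ be a white noise on $L^2(\nu)$. In the Gaussian model, we observe $Y=h+\xi$ with $h\in L^2(\nu)$ unknown. Its law $\P_h$ has density $\exp(Y(h)-|h|^2/2)$ with respect to $\P_0$. Given a Hilbert--Schmidt operator $A:L^2(\nu)\to\cH$, the estimator $AY$ of $Ah$ has constant risk $\|A\|_2^2$ and is minimax. The excess risk of $AY+g(Y)$ is
\[
\Delta_A(g,h)=\E\big[|g(h+\xi)|^2+2\ip{g(h+\xi)}{A\xi}\big]\ge-\|A\|_2^2 .
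\]
We say that $g$ is \emph{safe for $A$} if $\Delta_A(g,\cdot)\le0$ on $L^2(\nu)$, that is, if $AY+g(Y)$ is minimax.

\begin{lemma}\label{lem:gauss}
Let $g$ be safe for $A$ and let $K=4\|A\|_2^2$. For every $h$ and every orthogonal projection $Q$ of finite rank $k\ge0$,
\begin{equation}\label{eq:weight}
\E\big[|g(h+\xi)|^2e^{|Q\xi|^2/4}\big]\le2^{k/2}K.
\end{equation}
Moreover, $\Delta_A(g,\cdot)$ is continuous on $L^2(\nu)$.
\end{lemma}

\begin{proof}
The case $k=0$ follows from $\Delta_A(g,h)\le0$ and the Cauchy--Schwarz inequality. Apply it at $h+v$ and average over a standard Gaussian vector $v$ in the range of $Q$. This gives \eqref{eq:weight}, because $\mathcal N(0,2I_k)$ has density $2^{-k/2}e^{|x|^2/4}$ with respect to $\mathcal N(0,I_k)$. For a unit vector $e$,
\[
\Delta_A(g,h+te)=\E\big[\big(|g(h+\xi)|^2+2\ip{g(h+\xi)}{A\xi-tAe}\big)e^{t\xi(e)-t^2/2}\big].
\]
For $|t|\le1$ we have $|e^{tx-t^2/2}-1|\le C|t|e^{x^2/8}$. By \eqref{eq:weight} with $k=1$, the last expression is $\Delta_A(g,h)+O(|t|)$, uniformly in $h$ and $e$.
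\end{proof}

\section{Integration by parts and the critical dimension}\label{sec:ipp}

\subsection{Integration by parts for functions of quadrat counts}

Let $B_1,\dots,B_m$ be disjoint nonempty Borel subsets of $W$ and $\bN=(N(B_i))_{i\le m}$. Let $\cA\subset\cH^m$ be the product of the closed convex hulls of the sets $f(B_i)$. It is compact. Define $a(\lambda)\in\cA$ by $a_i(\lambda)=\lambda(f\1_{B_i})/\lambda(B_i)$, with an arbitrary choice when $\lambda(B_i)=0$. For $a\in\cA$ and $\zeta:\N^m\to\cH$, set
\[
S_a\zeta(n)=|\zeta(n)|^2+2\sum_{i:\,n_i\ge1}n_i\ip{a_i}{\zeta(n)-\zeta(n-e_i)}.
\]

\begin{lemma}\label{lem:ipp}
If $\zeta$ has polynomial growth, then
\begin{equation}\label{eq:ipp}
\E_\lambda\ip{\zeta(\bN)}{\bX(f)-\lambda(f)}=\E_\lambda\sum_iN(B_i)\ip{a_i(\lambda)}{\zeta(\bN)-\zeta(\bN-e_i)}.
\end{equation}
In particular, $\Delta(\zeta(\bN),\lambda)=\E_\lambda S_{a(\lambda)}\zeta(\bN)$.
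\end{lemma}

\begin{proof}
Given $\bN$, the mean of $\bX(f)-\lambda(f)$ is $\sum_i(N(B_i)-\lambda(B_i))a_i(\lambda)$. It remains to use the identity $\lambda(B_i)\E_\lambda\zeta(\bN)=\E_\lambda[N(B_i)\zeta(\bN-e_i)]$ of \citet{Ch75}.
\end{proof}

\subsection{A specific choice of correction}

Suppose that three nonempty Borel sets $C_1,C_2,C_3$ and three vectors $b_1,b_2,b_3\in\cH$ satisfy
\begin{equation}\label{eq:dual}
|\ip{f(x)}{b_j}-\delta_{ij}|\le\tfrac1{100}\qquad\text{for all }x\in C_i\text{ and all }i,j.
\end{equation}
The sets are then disjoint. Let $b=\max_j|b_j|$ and $\ell(n)=\sum_{k=1}^n1/k$, with $\ell(0)=0$. For $y\in[0,\infty)^3$, put
\[
s=s(y)=100+y_1+y_2+y_3,\qquad U_j(y)=\frac{y_j}{s^2}+\frac1{6s}.
\]
Taking $y_i=\ell(N(C_i))$, we define the bounded correction
\begin{equation}\label{eq:zeta0}
\zeta^\circ=-\frac{\1(\min_iy_i>0)}{9b^2}\sum_{j=1}^3U_j(y)\,b_j .
\end{equation}

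\begin{proposition}\label{prop:global}
For every finite measure $\lambda$,
\[
\Delta(\zeta^\circ,\lambda)\le-\frac1{36b^2}\,\E_\lambda\Big[\frac{\1(\min_iy_i>0)}{s^2}\Big].
\]
Thus $\zeta^\circ$ is safe, and its gain is positive whenever $\lambda$ charges the three sets $C_i$.
\end{proposition}

\begin{proof}
We have $\partial_iU_j=(\delta_{ij}-1/6-2y_j/s)/s^2$ and $\partial_i^2U_i=(6y_i/s-11/3)/s^3$. Hence, on $[0,\infty)^3$,
\[
\sum_i\partial_iU_i\ge\frac1{2s^2},\qquad\sum_j|\partial_iU_j|\le\frac4{s^2},\qquad|\partial_i^2U_i|\le\frac4{s^3},\qquad\sum_jU_j\le\frac3{2s}.
\]
Apply Lemma~\ref{lem:ipp} to the sets $C_i$. If one of the counts $n_i$ vanishes, then $S_a\zeta^\circ(n)=0$. Otherwise, let
\[
D_i=n_i\sum_j\ip{a_i}{b_j}\big(U_j(y)-\1(n_i\ge2)\,U_j(y-e_i/n_i)\big).
\]
We claim that
\begin{equation}\label{eq:Di}
D_i\ge\partial_iU_i(y)-\frac1{12s^2}.
\end{equation}
Note that \eqref{eq:dual} holds with $a_i$ in place of $f(x)$. If $n_i=1$, then
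\[
D_i\ge\frac1{6s}-\frac3{200s}\ge\frac1{s^2}\ge\partial_iU_i(y).
\]
If $n_i\ge2$, then $D_i$ is the average of $\sum_j\ip{a_i}{b_j}\partial_iU_j$ over a segment of length at most $1/2$, on which $s(\cdot)\ge0.99s$. Since $s\ge100$,
\[
|D_i-\partial_iU_i(y)|\le\frac2{(0.99s)^3}+\frac4{100(0.99s)^2}\le\frac1{12s^2}.
\]
This proves \eqref{eq:Di}. Therefore $\sum_iD_i\ge1/(4s^2)$ and
\[
S_a\zeta^\circ(n)=|\zeta^\circ|^2-\frac2{9b^2}\sum_iD_i\le\frac1{36b^2s^2}-\frac1{18b^2s^2}.\qedhere
\]
\end{proof}

\subsection{The critical dimension}

Let $\rk(\lambda)$ be the dimension of the linear span of the support of the image of $\lambda$ under $f$.

\begin{theorem}\label{thm:dim}
Let $\mathcal M$ be a set of finite measures which is stable under $\lambda\mapsto e^{\ip\beta f}\lambda$ for all $\beta\in\cH$. Then $\bX(f)$ is admissible in $\mathcal M$ if and only if $\rk(\lambda)\le2$ for every $\lambda\in\mathcal M$. When this condition fails, $\bX(f)$ is dominated by $\bX(f)+\zeta^\circ$ for a suitable choice of the $C_i$ and $b_j$.
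\end{theorem}

This covers the set of all finite measures, the set of those with a density, and the log-linear models with covariate $f$. The admissibility part rests on the classical information inequality argument \citep{HL51,St56}, see also \citet{BH82}. We recall it in the form we need.

\begin{lemma}\label{lem:two}
Let $T$ be a random vector in a subspace $F\subset\cH$ of dimension at most two, with all exponential moments finite. Let $\E_\beta$ denote expectation after tilting by $e^{\ip\beta T}$. If $\E_\beta[|\zeta|^2+2\ip\zeta{T-\E_\beta T}]\le0$ for all $\beta\in F$, then $\zeta=0$ almost surely.
\end{lemma}

\begin{proof}
The projection $u(\beta)$ of $\E_\beta\zeta$ on $F$ is smooth, and the assumption gives
\[
|u|^2+2\nabla\cdot u\le\E_\beta|\zeta|^2+2\nabla\cdot u\le0 .
\]
Multiply by $\chi^2$, with $\chi$ Lipschitz and compactly supported, and integrate by parts. The Cauchy--Schwarz inequality yields $\int\chi^2|u|^2\le16\int|\nabla\chi|^2$. In dimension at most two, one can let $\chi\to1$ pointwise with $\int|\nabla\chi|^2\to0$. So $u=0$, and then $\E_\beta|\zeta|^2=0$.
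\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Tilting $\P_\lambda$ by $e^{\ip\beta{\bX(f)}}$ gives the Poisson law with intensity $e^{\ip\beta f}\lambda$. If all ranks are at most two, admissibility follows from Lemma~\ref{lem:two}. If $\rk(\lambda)\ge3$, choose linearly independent $v_1,v_2,v_3$ in the support of the image of $\lambda$, and vectors $b_j$ with $\ip{v_i}{b_j}=\delta_{ij}$. The sets $C_i=\{|f-v_i|\le1/(100b)\}$ satisfy \eqref{eq:dual} and are charged by $\lambda$, so Proposition~\ref{prop:global} applies.
\end{proof}

The same correction yields a statement which contains the inadmissibility theorems of \citet{St56} and \citet{Pe75} and requires no independence between coordinates.

\begin{theorem}\label{thm:id}
Let $\mu$ be an infinitely divisible law on $\R^p$ which is not carried by an affine subspace of dimension at most two. Let $Y$ have law proportional to $e^{\ip\beta y}\mu(\dd y)$, where $\beta$ ranges over the interior of the natural parameter space, assumed nonempty. Under any positive definite quadratic loss, some estimator of $\E_\beta Y$ has a strictly smaller risk than $Y$ at every $\beta$.
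\end{theorem}

\begin{proof}
After a linear change of variables, the loss is Euclidean. Write the Gaussian covariance of $\mu$ as $\sum_kw_kw_k^\top$. The $w_k$ and the support of the L\'evy measure span at least three dimensions. Choose linearly independent $v_1,v_2,v_3$ among these vectors, and dual vectors $b_j$ as above.

By the L\'evy--Khintchine formula, $\mu$ is the law of a sum $Y_1+Y_2+Y_3+Y'$ of independent terms, with each $Y_i$ of one of two types. Either $Y_i=y_iv_i$ with $y_i$ standard Gaussian, or $Y_i$ is the sum of the points of a Poisson process with finite nonzero intensity on $C_i=\{|x-v_i|\le1/(100b)\}$. In the second case, put $y_i=\ell(N(C_i))$. Tilting the joint law by $e^{\ip\beta Y}$ preserves this structure, except that the Gaussian means and the Poisson intensities change.

Define $\zeta^\circ$ by \eqref{eq:zeta0}. For a Poisson index, \eqref{eq:ipp} and \eqref{eq:Di} apply conditionally on the other coordinates of $y$, whatever their positive values. For a Gaussian index, integration by parts on $(0,\infty)$ gives
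\[
\E_\beta\big[(y_i-\E_\beta y_i)\1(\min_ky_k>0)U_i(y)\big]\ge\E_\beta\big[\1(\min_ky_k>0)\partial_iU_i(y)\big],
\]
because the boundary term is nonnegative. So the bound of Proposition~\ref{prop:global} holds for $Y+\zeta^\circ$, and it is strictly negative. Finally, $Y$ is sufficient for $\beta$, and $Y+\E[\zeta^\circ\mid Y]$ does at least as well by Jensen's inequality.
\end{proof}

\subsection{Comparison with earlier constructions}\label{sec:comp}

Harmonic numbers are the basic tool of \citet{Pe75} and \citet{Hu78}, and the dual vectors $b_j$ play the role of the inverse loss matrix in \citet{SH19}. In those papers $f$ is constant on each cell, so that the vectors $a_i$ are known. For a general $f$ they depend on the unknown $\lambda$, and the difference inequality must hold for all $a\in\cA$ at once. When one count equals one and another is very large, a small error in $a$ can reverse the sign of the boundary term in Peng's construction. The term $1/(6s)$ in $U_j$ prevents this.

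Dependent counts were studied by \citet{Ts86} and \citet{Cho91}, who obtained improvements in certain discrete families under scaled losses. The non-Gaussian results of \citet{FGRS22} concern location models in high dimension.

\section{Stein estimators}\label{sec:stein}

\subsection{Main results}

The gain of $\zeta^\circ$ is very small. We now look for the largest gains compatible with safety. Fix a probability measure $\nu$ on $W$, which is the shape towards which we shrink. The uniform distribution corresponds to homogeneous processes. For bounded $h$ and $\theta>\|h\|_\infty^2$, let
\[
\lambda_{\theta,h}=(\theta+\sqrt\theta\,h)\,\nu .
\]
Let $\cT_0=L^\infty(\nu)$ and $\cT_1=\{h\in L^\infty(\nu):\nu(h)=0\}$. Define two Hilbert--Schmidt operators on $L^2(\nu)$ by
\[
A_0h=\nu(fh),\qquad A_1h=\nu\big((f-\nu(f))h\big).
\]
Note that $\|A_0\|_2^2=\nu(|f|^2)$. Our main theorem concerns a single estimator, which does not depend on $\theta$.

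\begin{theorem}\label{thm:unknown}
For any function $D:\cT_1\to\R$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a safe correction $\zeta$ such that
\[
\limsup_{\theta\to\infty}\theta^{-1}\Delta(\zeta,\lambda_{\theta,h})\le D(h)\qquad\text{for all }h\in\cT_1 .
\]
\item[(ii)] There is a Gaussian correction $g$, safe for $A_1$, such that $\Delta_{A_1}(g,h)\le D(h)$ for all $h\in\cT_1$.
\end{itemize}
\end{theorem}

One may also shrink towards a prescribed measure $\theta\nu$. The correction then depends on $\theta$, but it is still required to be safe for every $\lambda$.

\begin{theorem}\label{thm:known}
For any function $D:\cT_0\to\R$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a family $(\zeta_\theta)_{\theta>0}$ of safe corrections such that
\[
\limsup_{\theta\to\infty}\theta^{-1}\Delta(\zeta_\theta,\lambda_{\theta,h})\le D(h)\qquad\text{for all }h\in\cT_0 .
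\]
\item[(ii)] There is a Gaussian correction $g$, safe for $A_0$, such that $\Delta_{A_0}(g,h)\le D(h)$ for all $h\in\cT_0$.
\end{itemize}
\end{theorem}

\begin{remark}
The implication (ii)$\Rightarrow$(i) is not a consequence of local asymptotic normality. Suppose that the number of points is fixed and that $f$ takes $m\ge4$ orthonormal values, each with positive probability. The limit is again the Gaussian model with operator $A_1$, where the James--Stein estimator has a positive gain. Yet the empirical frequencies are admissible for every sample size \citep{Al79}.
\end{remark}

\subsection{A class of Stein estimators built on quadrat counts}

We treat both theorems together. We write $\iota=1$ for Theorem~\ref{thm:unknown} and $\iota=0$ for Theorem~\ref{thm:known}. In this subsection, $A=A_\iota$ has rank at least three and $g$ is safe for $A$.

Given a finite Borel partition of $W$, let $B_1,\dots,B_m$ be its cells with $p_i=\nu(B_i)>0$. We identify step functions with vectors of $\R^m$ through $e_i=\1_{B_i}/\sqrt{p_i}$. Let $E$ be the space of step functions in $\cT_\iota$, so that $E=\R^m$ if $\iota=0$ and $E=\{z:\sum_i\sqrt{p_i}z_i=0\}$ if $\iota=1$. Let $P$ be the orthogonal projection of $L^2(\nu)$ on $E$. For $a\in\cA$, $z\in E$ and a smooth function $\varphi:E\to\cH$ with differential $\varphi'$, set
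\[
A^az=\sum_i\sqrt{p_i}\,z_ia_i,\qquad L_a\varphi=|\varphi|^2+2\tr\big((A^a)^*\varphi'\big).
\]
The first lemma replaces $g$ by a smooth function of finitely many variables, which keeps a strict margin for all $a\in\cA$.

\begin{lemma}\label{lem:reg}
Let $\varepsilon\in(0,1]$. Every finite partition has a finite refinement for which there are $\varphi\in\mathcal C^\infty(E,\cH)$ and $c,C,r_0>0$ such that, for all $a\in\cA$,
\begin{itemize}
\item[(a)] $\|\varphi^{(k)}(z)\|\le C\jp z^{-3/2-k}$ for $k=0,1,2$ and $z\in E$;
\item[(b)] $L_a\varphi(z)\le-c\jp z^{-5/2}$ for $|z|\ge r_0$;
\item[(c)] $\E L_a\varphi(h+P\xi)<0$ for all $h\in E$;
\item[(d)] $\E L_a\varphi(h+P\xi)\le\Delta_A(g,h)+\varepsilon$ for all $h\in E$ with $|h|\le1/\varepsilon$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:reg}. Next, we plug normalized counts into $\varphi$. For $n\in\N^m$, let $\tau=\theta$ if $\iota=0$ and $\tau=\sum_in_i$ if $\iota=1$. For $\tau\ge1$, define
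\[
z=\Big(\frac{n_i-\tau p_i}{\sqrt{\tau p_i}}\Big)_{i\le m}\in E,\qquad\rho=\tau^{9/20},\qquad\zeta^\varphi(n)=\sqrt\tau\,\psi(z/\rho)\,\varphi(z).
\]
Here $\psi:E\to[0,1]$ is smooth, equals one on $\{|z|\le1\}$ and vanishes on $\{|z|\ge2\}$. We write $Z$ for the value of $z$ at $\bN$. To leave room for some lower order terms, we fix $M>0$ and set
\[
S_a^M\zeta(n)=S_a\zeta(n)+M|\zeta(n)|+M\max_{i:\,n_i\ge1}|\zeta(n-e_i)| .
\]
When $\iota=0$, $\tau$ is deterministic and conditioning on it has no effect.

\begin{lemma}\label{lem:lift}
Let $\varphi$ be given by Lemma~\ref{lem:reg}. There is $\tau_*$ such that the following hold for $\tau\ge\tau_*$.
\begin{itemize}
\item[(a)] If $|z|>3\rho$, then $S_a^M\zeta^\varphi(n)=0$. If $|z|\le3\rho$, then $1\le n_i\le2\tau p_i$ for all $i$.
\item[(b)] For every finite measure $\lambda$,
\[
\E_\lambda\big[S^M_{a(\lambda)}\zeta^\varphi(\bN)\mid\tau\big]\le\tau^{-1/9}\,\P_\lambda(|Z|\le3\rho\mid\tau).
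\]
\item[(c)] If $\lambda=\lambda_{\theta,h}$ with $h\in\cT_\iota$, $\|h\|_\infty\le1/\varepsilon$ and $|\theta-\tau|\le\tau^{2/3}$, then
\[
\E_\lambda\big[S^M_{a(\lambda)}\zeta^\varphi(\bN)\mid\tau\big]\le\tau\big(\Delta_A(g,Ph)+2\varepsilon\big).
\]
\end{itemize}
\end{lemma}

This is proved in Appendix~\ref{app:lift}. Let us explain the exponents. The James--Stein correction decays like $|z|^{-1}$, and cutting it off at radius $\rho\ll\sqrt\tau$ costs about $\tau\rho^{-2}\gg1$. With the faster decay $|z|^{-3/2}$, the cost falls to $\tau\rho^{-5/2}=\tau^{-1/8}$. This is less than the gain of $\zeta^\circ$, which is of order $(\log\tau)^{-2}$ as soon as three quadrats are occupied. Adding $\zeta^\circ$ therefore pays for the cut-off.

The last lemma, proved in Appendix~\ref{app:conv}, is a version of Le Cam's representation theorem for limit experiments \citep[Chapter~9]{vdV98}, followed by a Hunt--Stein averaging.

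\begin{lemma}\label{lem:conv}
In both theorems, (i) implies (ii).
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:unknown} and~\ref{thm:known}]
By Lemma~\ref{lem:conv}, it suffices to assume (ii) and prove (i). If $A$ has rank at most two, Lemma~\ref{lem:two} with $T=AY$ shows that $g=0$, and we take the zero correction. Otherwise $\rk(\nu)\ge3$, and we fix $\zeta^\circ$ with $\nu(C_j)>0$ for $j=1,2,3$.

\medskip\noindent{\it Step 1: definition of the estimator.}
Take an increasing sequence of finite partitions which generates the Borel $\sigma$-field and for which the $C_j$ are unions of cells. Apply Lemma~\ref{lem:reg} to the $k$-th partition with $\varepsilon=1/k$. This gives a projection $P_k$, a function $\varphi_k$ and a correction $\zeta_k=\zeta^{\varphi_k}$. For $h\in\cT_\iota$, we have $P_kh\to h$ in $L^2(\nu)$.

The $\nu$-null cells of all these refined partitions form a $\nu$-null set. Our correction will ignore the points in this set, so $\Delta$ is unchanged if $\lambda$ is restricted to its complement. We may therefore remove it from $W$. Then $\tau$ is the same for all $k$: it is $\theta$ if $\iota=0$ and $N(W)$ if $\iota=1$.

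Let $M=2\sup|f|+2\sup|\zeta^\circ|$. Choose strictly increasing integers $\tau_k\ge2$ which exceed $\sup|\varphi_k|$ and the threshold of Lemma~\ref{lem:lift} for $\varphi_k$. Let $G$ be the event that $\tau\ge\tau_1$ and $1\le N(C_j)\le2\tau$ for $j=1,2,3$. On $G$ we have $s\le103+3\log(2\tau)$. Hence, if $\tau_1$ is large enough, Proposition~\ref{prop:global} gives
\begin{equation}\label{eq:margin}
\Delta(\zeta^\circ,\lambda)\le-4\,\E_\lambda[\tau^{-1/9}\1_G]\qquad\text{for all }\lambda .
\end{equation}
Given a strictly increasing sequence $q_k\ge k\tau_k$, to be chosen below, set
\[
w_k(\tau)=\frac\tau{\tau+q_k}-\frac\tau{\tau+q_{k+1}}=\frac{\tau(q_{k+1}-q_k)}{(\tau+q_k)(\tau+q_{k+1})}.
\]
For $\tau\ge1$, these positive weights satisfy
\begin{equation}\label{eq:w}
\sum_kw_k(\tau)\le1,\qquad w_k(\tau)\le\frac\tau{q_k},\qquad|w_k(\tau)-w_k(\tau-1)|\le\frac{w_k(\tau)}\tau .
\end{equation}
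With $v_k=w_k(\tau)\1(\tau\ge\tau_k)$, our correction is
\[
\zeta=\zeta^\circ+\sum_{k\ge1}v_k\zeta_k .
\]
The sum has finitely many nonzero terms and $\sum_kv_k|\zeta_k|\le\tau^{3/2}$. If $\iota=1$, $\zeta$ does not depend on $\theta$.

\medskip\noindent{\it Step 2: safety.}
By convexity, $|\sum_kv_k\zeta_k|^2\le\sum_kv_k|\zeta_k|^2$. Hence
\[
\Delta(\zeta,\lambda)\le\Delta(\zeta^\circ,\lambda)+\sum_k\E_\lambda\big[v_k|\zeta_k|^2+2v_k\ip{\zeta_k}{\zeta^\circ}+2\ip{v_k\zeta_k}{\bX(f)-\lambda(f)}\big].
\]
Transform the last term by \eqref{eq:ipp}, applied to $v_k\zeta_k$, and let $\Xi_k$ be the resulting variable inside the $k$-th expectation. If $\tau<\tau_k$, then $\Xi_k=0$. If $\tau>\tau_k$, the last inequality in \eqref{eq:w} and the choice of $M$ give
\begin{equation}\label{eq:Xi}
\Xi_k\le w_k(\tau)\,S^M_{a(\lambda)}\zeta_k .
\end{equation}
If $\tau=\tau_k$, then $\Xi_k$ vanishes outside $G$ and is at most $c_kw_k(\tau_k)\le c_k\tau_k/q_k$, where $c_k$ depends neither on $\lambda$ nor on the sequence $(q_j)$. We choose $q_k$ so that this bound is at most $\tau_k^{-1/9}$. Lemma~\ref{lem:lift}(a),(b) now yield
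\begin{equation}\label{eq:Xi2}
\E_\lambda[\Xi_k\mid\tau]\le\big(w_k(\tau)+\1(\tau=\tau_k)\big)\,\tau^{-1/9}\,\P_\lambda(G\mid\tau)\qquad\text{for }\tau\ge\tau_1.
\end{equation}
Summing over $k$ and using \eqref{eq:margin}, we get $\Delta(\zeta,\lambda)\le\Delta(\zeta^\circ,\lambda)/2\le0$ for all $\lambda$.

\medskip\noindent{\it Step 3: the local risk.}
Fix $h\in\cT_\iota$ and a positive integer $k_0\ge\|h\|_\infty$, and let
\[
d_{k_0}=\sup_{k\ge k_0}\big(\Delta_A(g,P_kh)+2/k\big).
\]
Use \eqref{eq:Xi} and Lemma~\ref{lem:lift}(c) when $k\ge k_0$, $\tau>\tau_k$ and $|\theta-\tau|\le\tau^{2/3}$, and use \eqref{eq:Xi2} for all other terms. This gives
\[
\Delta(\zeta,\lambda_{\theta,h})\le2+d_{k_0}\,\E_{\lambda_{\theta,h}}\Big[\tau\,\1(|\theta-\tau|\le\tau^{2/3})\sum_{k\ge k_0}w_k(\tau)\1(\tau>\tau_k)\Big].
\]
For large $\tau$, the sum equals $\tau/(\tau+q_{k_0})-\tau/(\tau+q_j)$, where $j$ is the first index with $\tau_j\ge\tau$. Since $q_j\ge j\tau$, it tends to one as $\tau\to\infty$. Also, $\tau$ is either equal to $\theta$ or Poisson with mean $\theta$. So the expectation is equivalent to $\theta$, and $\limsup\theta^{-1}\Delta(\zeta,\lambda_{\theta,h})\le d_{k_0}$. By Lemma~\ref{lem:gauss}, $d_{k_0}\to\Delta_A(g,h)\le D(h)$ as $k_0\to\infty$.
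\end{proof}

\section{Examples}\label{sec:ex}

Theorem~\ref{thm:unknown} reduces the evaluation of the gain to a Gaussian computation. We carry it out with blockwise James--Stein estimators, a device familiar from \citet{DJ95}. Assume that $\nu(|f|^2)>0$ and let $r=\|A_0\|_2^2/\|A_0\|^2$ be the effective dimension of the problem.

\begin{proposition}\label{prop:gain}
A safe correction with $\liminf_{\theta\to\infty}\Gain(\zeta,\theta\nu)>0$ exists if and only if $A_1$ has rank at least three. Moreover, there is a safe correction such that
\[
\liminf_{\theta\to\infty}\Gain(\zeta,\theta\nu)\ge1-\frac1r-\sqrt{\frac8r}.
\]
\end{proposition}

\begin{proof}
If the rank is at most two, the first claim follows from Theorem~\ref{thm:unknown} and Lemma~\ref{lem:two}. In general, let $A_1u_j=\sigma_jv_j$ be a singular value decomposition with $\sigma_j>0$. For a finite set $I$ of $k\ge3$ indices, let
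\[
w=\sum_{j\in I}\sigma_j^{-1}Y(u_j)v_j,\qquad g_I=-(k-2)\frac w{|w|^2},
\]
which is the classical correction for unequal variances, see \citet{Be76}. Gaussian integration by parts gives $\Delta_{A_1}(g_I,h)=-(k-2)^2\E_h|w|^{-2}=-\E_h|g_I|^2$. As $\E[1/\chi^2_k]=1/(k-2)$, we have $-\Delta_{A_1}(g_I,0)\ge(k-2)\min_I\sigma_j^2$. With Theorem~\ref{thm:unknown}, this completes the proof of the first claim.

For the second, we may assume that $r>8$. Let $t=\sqrt{2/r}$. For $l\ge0$, let $I_l$ be the set of $j$ such that $(1-t)^{l+1}<\sigma_j^2/\|A_0\|^2\le(1-t)^l$. Let $g$ be the sum of the $g_{I_l}$ over the blocks with at least three elements. The terms have orthogonal ranges, so their excess risks add up. Since $\Delta_{A_1}\ge-\|A_1\|_2^2$, the series converges in every $L^2(\P_h)$. Thus $g$ is safe for $A_1$, and
\[
-\Delta_{A_1}(g,0)\ge\sum_{l\ge0}(\#I_l-2)(1-t)^{l+1}\|A_0\|^2\ge(1-t)\|A_1\|_2^2-\frac2t\|A_0\|^2 .
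\]
Now $\|A_1\|_2^2=\|A_0\|_2^2-|\nu(f)|^2\ge(1-1/r)\|A_0\|_2^2$. Divide by $\|A_0\|_2^2$ and apply Theorem~\ref{thm:unknown}.
\end{proof}

These gains are limits. The thresholds $\tau_k$ produced by our proof are very large, and we make no claim about the size of the gain at moderate intensities.

\subsection{First example: kernel smoothing}

Let $W$ be bounded with volume $|W|>0$, let $\nu$ be uniform, and let $k$ be a square integrable probability density. Take $\cH=L^2(\R^d)$ and $f(x)=k(\cdot-x)$. Then $\bX(f)$ is the usual kernel estimator without edge correction. The target is the smoothed intensity $k*\lambda$, and the risk is the mean integrated squared error. By Theorem~\ref{thm:dim}, the kernel estimator is inadmissible among all intensities, since distinct translates of $k$ are linearly independent.

Young's inequality gives $\|A_0\|^2\le1/|W|$, so that $r\ge|W|\int k^2$. If $k$ is uniform on a set of volume $|W|/100$, there is therefore an estimator which is never worse than the kernel estimator, and whose gain exceeds 70\% for all homogeneous processes of large enough intensity. For the volume $|W|/1000$, the gain exceeds 90\%.

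\subsection{Second example: cumulative intensities and Cox processes}

Let $W=[0,1]$, let $\nu$ be uniform and $f(x)=\1_{[x,1]}$, so that $\bX(f)$ is the counting process. Take for $\cH$ either $L^2([0,1])$ or, for $0<\alpha<1/2$, the space of functions modulo constants with squared norm $\iint|u(t)-u(s)|^2|t-s|^{-1-2\alpha}\dd s\,\dd t$. This is the setting of \citet{MPT17}. The map $f$ is continuous, so \eqref{eq:dual} holds on small intervals around $1/4$, $1/2$ and $3/4$. In $L^2([0,1])$, we may take any three disjoint closed intervals in $[0,1)$ and $b_j=-\psi_j'$, where $\psi_j$ is smooth, equals $\delta_{ij}$ on $C_i$ and vanishes at $1$.

Let now $\bX$ be a Cox process directed by a random measure $\Lambda$ with a positive density and $\E\Lambda(W)<\infty$. Conditioning on $\Lambda$ in Proposition~\ref{prop:global} shows that $\bX(f)+\zeta^\circ$ estimates $\Lambda(f)$ with a strictly smaller risk than $\bX(f)$, whatever the law of $\Lambda$. This provides the explicit superefficient estimator left open by \citet{MPT17}.

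Here $A_0Y$ is a Brownian motion with drift. By Theorem~\ref{thm:known}, every minimax estimator of a deterministic drift has a safe Poisson counterpart whose local risk is asymptotically at most as large. Finally, as $\alpha\uparrow1/2$, $\|A_0\|$ stays bounded while $\nu(|f|^2)\to\infty$. The gain in Proposition~\ref{prop:gain} thus tends to 100\%.

\appendix

\section{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

We truncate $g$ with a logarithmic cut-off and pay for the error with a Hardy weight in three variables. These are standard tools of potential theory, whose link with admissibility is due to \citet{Br71}. The point is that the constants do not depend on the partition.

Let $\sigma>0$ be the third singular value of $A$ and $c_0=\sigma^2/64$. Fix $t\in(0,1)$ with $2t\|A\|_2^2\le\varepsilon$, and put $\varepsilon_1=tc_0/15$. Two numbers $\alpha>0$ and $0<\eta\le\min(1,\sigma/40)$ will be chosen in Step~2, independently of the partition. Since $f(W)$ is totally bounded, we can refine the given partition so that every $f(B_i)$ has diameter at most $\eta$. Then
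\begin{equation}\label{eq:eta}
\|A(I-P)\|_2\le\eta,\qquad\|A^a-A_{|E}\|_2\le\eta\quad\text{for all }a\in\cA .
\end{equation}
Indeed, $A_{|E}=A^{a(\nu)}$ and $\|A(I-P)\|_2^2=\sum_i\int_{B_i}|f-a_i(\nu)|^2\dd\nu$. The third singular value of $A_{|E}$ is therefore at least $\sigma/2$. Let $\Pi$ be the orthogonal projection on the span of its first three right singular vectors. There is a linear map $J:E\to\cH$ with $(A_{|E})^*J=\Pi$ and $\|J\|\le2/\sigma$.

Write $\xi_E=P\xi$. For $u:E\to\cH$ and $h\in E$, let
\[
\Delta_a(u,h)=\E\big[|u(h+\xi_E)|^2+2\ip{u(h+\xi_E)}{A^a\xi_E}\big].
\]
This is convex in $u$. It equals $\E L_au(h+\xi_E)$ when $u$ is smooth and bounded with bounded differential.

\medskip\noindent{\it Step 1: projection.}
Let $g_1(z)=\E\,g(z+(I-P)\xi)$, which is defined for almost every $z\in E$. For $h\in E$, Jensen's inequality gives
\[
\E|A\xi_E+g_1(h+\xi_E)|^2\le\|A\|_2^2+\Delta_A(g,h).
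\]
It also shows that $g_1(h+\xi_E)$ satisfies \eqref{eq:weight} for projections on subspaces of $E$. By \eqref{eq:eta},
\begin{equation}\label{eq:g1}
\Delta_a(g_1,h)\le\Delta_A(g,h)+\eta',\qquad\eta'=\eta^2+2\sqrt K\eta .
\end{equation}

\medskip\noindent{\it Step 2: truncation.}
For $u,v\in\cH$, write $q(u)=|u|^2+2\ip uv$. For $x,y\in[0,1]$, we claim that
\begin{equation}\label{eq:point}
q\big((1-t)x^2u\big)\le(1-t)y^2q(u)+\frac2t(x-y)^2(|u|+2|v|)^2 .
\end{equation}
Let $\delta=|x-y|(|u|+2|v|)$. Using $x^4\le x^2$ and $|x^2-y^2|\le2x|x-y|+(x-y)^2$, we find
\[
\frac{q((1-t)x^2u)}{1-t}-y^2q(u)\le-tx^2|u|^2+(x^2-y^2)q(u)\le-tx^2|u|^2+2x|u|\delta+\delta^2\le\frac{2\delta^2}t,
\]
which proves the claim.

Let $\kappa(x)=\min(1,(2-x)_+)$. For $R_0\ge1/\varepsilon$, define
\[
\chi_1(z)=\kappa(\alpha\log\jp{\Pi z}),\qquad\chi(z)=\chi_1(z)\kappa(|z|/R_0),\qquad g_2=(1-t)\chi^2g_1 .
\]
Since $|\log\jp{y+x}-\log\jp y|\le(1+|x|)^2/\jp y$, we have
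\[
|\chi(h+\xi_E)-\chi(h)|\le\frac{\alpha(1+|\Pi\xi_E|)^2}{\jp{\Pi h}}+\chi_1(h)\frac{|\xi_E|}{R_0},\qquad\chi_1(h)\le\frac{e^{2/\alpha}}{\jp{\Pi h}} .
\]
Apply \eqref{eq:point} with $u=g_1(h+\xi_E)$, $v=A^a\xi_E$, $x=\chi(h+\xi_E)$ and $y=\chi(h)$. Take expectations and use \eqref{eq:g1}. The terms containing $|u|^2$ are bounded by \eqref{eq:weight}, with $Q=\Pi$ and with $Q=P$. Those containing $|v|^2$ are bounded through $\E|v|^4\le3(\|A\|_2+1)^4$. We obtain
\[
\Delta_a(g_2,h)\le(1-t)\chi(h)^2\Delta_A(g,h)+\frac1{\jp{\Pi h}^2}\Big(\frac{K_1\alpha^2}t+e^{4/\alpha}\eta'+\frac{e^{4/\alpha}K_2}{tR_0^2}\Big).
\]
Here $K_1$ depends only on $\|A\|_2$, because $\Pi$ has rank three, while $K_2$ also depends on $\dim E$. Choose $\alpha$, then $\eta$ and the partition, and then $R_0$, so that each of the three terms in the last bracket is at most $\varepsilon_1/3$. We also require $\alpha\log\jp{1/\varepsilon}\le1$, so that $\chi(h)=1$ for $|h|\le1/\varepsilon$.

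\medskip\noindent{\it Step 3: smoothing.}
The function $g_2$ has compact support and is square integrable for Lebesgue measure. Approximate it in this norm by smooth functions $g_3$ supported in a fixed ball. On that ball, $(1+|z-h|)e^{-|z-h|^2/2}\le Ce^{-|h|^2/4}$. Hence, for a close enough approximation and for all $a\in\cA$ and $h\in E$,
\begin{equation}\label{eq:g3}
\Delta_a(g_3,h)\le(1-t)\chi(h)^2\Delta_A(g,h)+\frac{2\varepsilon_1}{\jp{\Pi h}^2},\qquad|\Delta_a(g_3,h)|\le C'e^{-|h|^2/4}.
\end{equation}

\medskip\noindent{\it Step 4: restoring a strict margin.}
For $R\ge1$, let
\[
\omega_R(z)=\Big(1+|\Pi z|^2+\frac{|z|^2}{R^2}\Big)^{-1}\Big(1+\frac{|z|^2}{R^2}\Big)^{-1/4},\qquad V(z)=\omega_R(z)\Pi z,\qquad u_R=-\frac{\sigma^2}{16}JV .
\]
Differentiation gives $|\Pi z|\,|\nabla\log\omega_R(z)|\le2+1/2$. Therefore $\nabla\cdot V\ge\omega_R/2$ and $\|V'\|_2\le5\omega_R$. By \eqref{eq:eta},
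\[
\tr\big((A^a)^*JV'\big)\ge\nabla\cdot V-\frac{10\eta}\sigma\omega_R\ge\frac{\omega_R}4 .
\]
Since $|V|^2\le\omega_R$, we get $L_au_R\le(\sigma^2/64-\sigma^2/32)\omega_R=-c_0\omega_R$.

Set $\varphi=(1-t)g_3+tu_R$. Property (a) follows from the explicit form of $u_R$. Outside the support of $g_3$, we have $L_a\varphi\le tL_au_R$. Since $\omega_R\ge\jp z^{-5/2}/2$, this gives (b). By convexity,
\[
\Delta_a(\varphi,h)\le(1-t)\Delta_a(g_3,h)-tc_0\,\E\,\omega_R(h+\xi_E).
\]
By the second bound in \eqref{eq:g3}, the right-hand side is negative for $|h|>r_1$, for some $r_1\ge1/\varepsilon$ independent of $R$ and $a$. As $R\uparrow\infty$, $\E\,\omega_R(h+\xi_E)$ increases to $\E\jp{\Pi(h+\xi_E)}^{-2}$, which is at least $\jp{\Pi h}^{-2}/4$ by Jensen's inequality. By Dini's theorem, we can fix $R$ such that $\E\,\omega_R(h+\xi_E)\ge\jp{\Pi h}^{-2}/5$ for $|h|\le r_1$. For these $h$,
\[
\Delta_a(\varphi,h)\le(1-t)^2\chi(h)^2\Delta_A(g,h)-\varepsilon_1\jp{\Pi h}^{-2}<0 .
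\]
This proves (c). It also proves (d), because $(1-t)^2\Delta_A(g,h)\le\Delta_A(g,h)+2t\|A\|_2^2$.\qed

\section{Proof of Lemma~\ref{lem:lift}}\label{app:lift}

The constants in this section depend on the partition, $f$, $\varphi$, $\psi$ and $M$, but not on $n$, $\tau$, $a$ or $\lambda$. We assume throughout that $\tau$ is large.

\medskip\noindent{\it Step 1: a pointwise expansion.}
Let $\tau'$ and $z'$ be the values of $\tau$ and $z$ at $n-e_i$. Then $\tau'=\tau-\iota$, and a direct computation shows that
\[
z'=\sqrt{\tau/\tau'}\,\Big(z-\frac{Pe_i}{\sqrt{\tau p_i}}\Big).
\]
If $|z|>3\rho$, then $|z'|>2\rho$, so $\zeta^\varphi$ vanishes at $n$ and at $n-e_i$. If $|z|\le3\rho$, then $n_i=\tau p_i(1+O(\tau^{-1/20}))$. This proves (a).

Let $\varphi_\tau(z)=\psi(z/\rho)\varphi(z)$. These functions satisfy Lemma~\ref{lem:reg}(a) uniformly in $\tau$, and $|\partial_\tau\varphi_\tau(z)|\le C\jp z^{-3/2}/\tau$. For $|z|\le3\rho$, we have $z-z'=Pe_i/\sqrt{\tau p_i}+O(\jp z/\tau)$, which is $O(\tau^{-1/2})$. Taylor's formula gives
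\[
\zeta^\varphi(n)-\zeta^\varphi(n-e_i)=p_i^{-1/2}\varphi_\tau'(z)Pe_i+O(\tau^{-1/2}\jp z^{-3/2}).
\]
In this range $\tau^{-1/2}\jp z=O(\tau^{-1/20})$. Moreover, $\sum_i\sqrt{p_i}\ip{a_i}{\varphi_\tau'Pe_i}=\tr((A^a)^*\varphi_\tau')$, and the terms containing $M$ are $O(\sqrt\tau\jp z^{-3/2})$. Hence
\begin{equation}\label{eq:expand}
\tau^{-1}S_a^M\zeta^\varphi(n)=L_a\varphi_\tau(z)+O(\tau^{-1/20}\jp z^{-5/2}),\qquad|z|\le3\rho .
\end{equation}
For $\rho<|z|\le3\rho$, it follows that
\begin{equation}\label{eq:shell}
S_a^M\zeta^\varphi(n)\le C\tau\rho^{-5/2}=C\tau^{-1/8}\le\tau^{-1/9}.
\end{equation}
As $n$ is determined by $\tau$ and $z$, we may write $F_{\tau,a}(z)=\tau^{-1}S_a^M\zeta^\varphi(n)\1(|z|\le\rho)$. By \eqref{eq:expand} and the decay of $L_a\varphi$, the difference $F_{\tau,a}-L_a\varphi$ tends to zero uniformly in $z$ and $a$. By \eqref{eq:expand} and Lemma~\ref{lem:reg}(b),
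\begin{equation}\label{eq:neg}
F_{\tau,a}(z)\le-\tfrac c2\jp z^{-5/2}\1(|z|\le\rho)\qquad\text{for }|z|\ge r_0 .
\end{equation}

\medskip\noindent{\it Step 2: proof of (b).}
By \eqref{eq:shell}, it suffices to show that, for large $\tau$, $\E_\lambda[F_{\tau,a}(Z)\mid\tau]\le0$ for all $\lambda$ and $a$. If some $\lambda(B_i)$ vanishes, this follows from (a). Otherwise, let $Q_\tau$ be the conditional law of $Z$ given $\tau$ under $\lambda=\theta\nu$. It is a normalized Poisson or multinomial law, and it converges weakly to the law of $P\xi$. Under $\lambda$, the conditional law of $Z$ is proportional to $e^{\ip vz}Q_\tau(\dd z)$ for some $v\in E$. So if the claim fails, there are $\tau_j\to\infty$, $a^j\in\cA$ and $v_j\in E$ such that
\[
I_j=\int F_{\tau_j,a^j}(z)\,e^{\ip{v_j}z}\,Q_{\tau_j}(\dd z)>0 .
\]
Passing to a subsequence, we may assume that $a^j\to a$ and that one of the two cases below occurs.

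Suppose that $|v_j|\to\infty$ and $v_j/|v_j|\to u$. The ball $\{|z|\le r_0\}$ contributes at most $Ce^{r_0|v_j|}$ to $I_j$. The unit ball centered at $(r_0+3)u$ has $Q_{\tau_j}$-mass bounded away from zero. By \eqref{eq:neg}, it contributes at most $-c'e^{(r_0+1)|v_j|}$ for some $c'>0$ and all large $j$. The remaining contribution is nonpositive. So $I_j<0$ for large $j$, a contradiction.

Suppose that $v_j\to v$. Let $\gamma_E$ be the law of $P\xi$. By \eqref{eq:neg} and weak convergence, for every $r>r_0$,
\[
\limsup_jI_j\le\int_{|z|\le r}L_a\varphi(z)\,e^{\ip vz}\,\gamma_E(\dd z).
\]
As $r\to\infty$, the right-hand side tends to $e^{|v|^2/2}\E L_a\varphi(v+P\xi)$. This is negative by Lemma~\ref{lem:reg}(c), again a contradiction.

\medskip\noindent{\it Step 3: proof of (c).}
Consider any sequence $(\tau_j,\theta_j,h_j)$ as in (c) with $\tau_j\to\infty$. By compactness, we may assume that $a(\lambda_{\theta_j,h_j})\to a$ and $Ph_j\to v$, where $|v|\le1/\varepsilon$. The $i$-th cell has mass $\theta_jp_i+\sqrt{\theta_jp_i}\,(Ph_j)_i$. By the central limit theorem for Poisson or multinomial vectors, the conditional law of $Z$ converges to that of $v+P\xi$. The function $L_a\varphi(z)$ is bounded and continuous in $(a,z)$. By Step~1, the conditional mean of $\tau^{-1}S^M_{a(\lambda)}\zeta^\varphi(\bN)$ therefore has upper limit at most
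\[
\E L_a\varphi(v+P\xi)\le\Delta_A(g,v)+\varepsilon .
\]
Since $\Delta_A(g,Ph_j)\to\Delta_A(g,v)$, (c) cannot fail along such a sequence.\qed

\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}

\noindent{\it Step 1: a limiting estimator.}
Let $(\zeta_\theta)$ be a family of safe corrections. We construct $g$, safe for $A_0$, such that
\begin{equation}\label{eq:lower}
\Delta_{A_0}(g,h)\le\limsup_{\theta\to\infty}\theta^{-1}\Delta(\zeta_\theta,\lambda_{\theta,h_\theta})\qquad\text{whenever }h_\theta\to h\text{ in }L^\infty(\nu).
\end{equation}
This proves the lemma for Theorem~\ref{thm:known}. As $\cH$ may have infinite dimension, we argue through the variance bounds of \citet{Ba49} rather than through tightness.

Write $\P_{\theta,h}$ for $\P_{\lambda_{\theta,h}}$ and let $T_\theta=(\bX(f)+\zeta_\theta-\theta\nu(f))/\sqrt\theta$. Then
\[
\E_{\theta,h_\theta}|T_\theta-A_0h_\theta|^2=\|A_0\|_2^2+\theta^{-1}\Delta(\zeta_\theta,\lambda_{\theta,h_\theta})+o(1).
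\]
Let $\varrho\le\|A_0\|_2^2$ be the upper limit of this quantity. For each bounded $h'$, the means $\E_{\theta,h'}T_\theta$ stay bounded. Let $m(h')$ be their weak limit along a fixed free ultrafilter on the integer values of $\theta$.

For bounded $h^1,\dots,h^k$, the likelihood ratios $L_j=\dd\P_{\theta,h^j}/\dd\P_{\theta,h_\theta}$ satisfy
\[
\E_{\theta,h_\theta}[L_iL_j]=\exp\nu\Big(\frac{(h^i-h_\theta)(h^j-h_\theta)}{1+h_\theta/\sqrt\theta}\Big)\longrightarrow e^{\ip{h^i-h}{h^j-h}}=\E_h\Big[\frac{\dd\P_{h^i}}{\dd\P_h}\frac{\dd\P_{h^j}}{\dd\P_h}\Big].
\]
For $c_1,\dots,c_k\in\cH$, apply the Cauchy--Schwarz inequality to $\E_{\theta,h_\theta}\ip{T_\theta-A_0h_\theta}{\sum_jc_jL_j}$ and pass to the limit. We get
\[
\Big|\sum_j\ip{c_j}{m(h^j)-A_0h}\Big|^2\le\varrho\;\E_h\Big|\sum_jc_j\frac{\dd\P_{h^j}}{\dd\P_h}\Big|^2 .
\]
By the Riesz representation theorem, there is $T^h\in L^2(\P_h;\cH)$ such that $\E_h|T^h-A_0h|^2\le\varrho$ and $\E_{h'}T^h=m(h')$ for all bounded $h'$.

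Let $T$ be the variable obtained for $h_\theta=h=0$. Then $T^h-T$ has mean zero under $\P_{h'}$ for every bounded $h'$. By uniqueness of Laplace transforms, its conditional expectation under $\P_0$, given finitely many variables $Y(h')$, vanishes. By martingale convergence, $T^h=T$ almost surely. Thus $g=T-A_0Y$ satisfies \eqref{eq:lower}. In particular $\E_h|T-A_0h|^2\le\|A_0\|_2^2$ for bounded $h$, and Fatou's lemma extends this to $L^2(\nu)$.

\medskip\noindent{\it Step 2: averaging over the level.}
Assume now (i) of Theorem~\ref{thm:unknown} and apply Step~1 with $\zeta_\theta=\zeta$. For $h\in\cT_1$ and $c\in\R$, let $\theta'=\theta+c\sqrt\theta$. Then $\lambda_{\theta',h}=\lambda_{\theta,h_\theta}$ with $h_\theta=c+\sqrt{\theta'/\theta}\,h$. By \eqref{eq:lower},
\[
\Delta_{A_0}(g,h+c)\le D(h)\qquad\text{for all }c\in\R .
\]
Split $Y$ into $y=Y(1)$ and its component $Y^\perp$ orthogonal to the constants. We have $A_0\xi=\xi(1)\nu(f)+A_1\xi$, and $A_1\xi$ depends only on $\xi^\perp$. For $k\ge1$, let $g_k(Y^\perp)$ be the average of $g(y,Y^\perp)$ over $y\sim\mathcal N(0,1+k)$.

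Let $h\in L^2(\nu)$ be centered and let $c\sim\mathcal N(0,k)$ be independent of $\xi$. When $Y=h+c+\xi$, the conditional mean of $\xi(1)$ given $Y$ is $y/(1+k)$, whose $L^2$ norm is $(1+k)^{-1/2}$. Jensen's inequality and \eqref{eq:weight} give
\[
\Delta_{A_1}(g_k,h)\le\E\,\Delta_{A_0}(g,h+c)+\frac{4|\nu(f)|\,\|A_0\|_2}{\sqrt{1+k}} .
\]
The sequence $(g_k)$ is bounded in $L^2(\P_0;\cH)$. By weak compactness and Mazur's lemma, some convex combinations of its tails converge almost surely to a function $\bar g$ of $Y^\perp$. Apply convexity and Fatou's lemma to the risk $\|A_1\|_2^2+\Delta_{A_1}(\cdot,h)$. We obtain $\Delta_{A_1}(\bar g,h)\le0$ for all centered $h$, and $\Delta_{A_1}(\bar g,h)\le D(h)$ for $h\in\cT_1$. Since $\Delta_{A_1}(\bar g,h)=\Delta_{A_1}(\bar g,h-\nu(h))$ for every $h$, the correction $\bar g$ is safe for $A_1$.\qed

\end{document}
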